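\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\OO{{\mathcal O}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral Equivalence of Circulants]{Spectral Equivalence of Circulants: All Sizes and All Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wiedemann and Zieve proved that an $n$-by-$n$ circulant $A$ with entries $0$ and $1$, having $k\le 3$ ones in each row, is determined up to affine equivalence by the spectrum of $AA^T$. We find all pairs $(n,k)$ for which this is true. By complementation one may assume $k\le n/2$. The remaining pairs are then those with $k=4$ and $n$ divisible by neither $6$ nor $8$, and those with $k=5$ and $n$ divisible by none of $2$, $5$, $9$, $39$. For arbitrary $k$, we show that the spectrum determines $AA^T$ up to a multiplier when all prime factors of $n$ exceed $k^2/4$, and that the constant $1/4$ is optimal.
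\end{abstract}

\maketitle

\section{Introduction}

A \emph{circulant} is an $n$-by-$n$ matrix whose $(i,j)$ entry is a function of $j-i$ mod $n$. A circulant $A$ with entries $0$ and $1$ is described by the set $S_A\subseteq\Z_n:=\Z/n\Z$ on which this function equals $1$. The size of $S_A$ is the \emph{weight} of $A$. For two such matrices of the same weight $k$, Wiedemann and Zieve \cite{WZ} compared four conditions:
\begin{enumerate}
\item $S_A=uS_B+v$ for some $u,v\in\Z_n$ with $u$ a unit;
\item $A=PBQ$ for some permutation matrices $P,Q$;
\item $AA^T$ and $BB^T$ are conjugate by a permutation matrix;
\item $AA^T$ and $BB^T$ are similar.
\end{enumerate}
Each condition implies the next. The main theorem of \cite{WZ} says that all four are equivalent when $k\le3$. We determine the exact range of this equivalence. The conditions are unchanged when $0$'s and $1$'s are interchanged, so it suffices to treat $k\le n/2$.

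\begin{theorem}\label{main}
Let $k\le n/2$. Conditions $(1)$--$(4)$ are equivalent for all pairs of $n$-by-$n$ $(0,1)$ circulants of weight $k$ if and only if
\begin{itemize}
\item $k\le3$; or
\item $k=4$ and $n$ is divisible by neither $6$ nor $8$; or
\item $k=5$ and $n$ is divisible by none of $2$, $5$, $9$, $39$.
\end{itemize}
\end{theorem}

Part of the equivalence survives in every weight.

\begin{theorem}\label{large}
If $k\ge4$ and every prime factor of $n$ exceeds $k^2/4$, then $(3)$ and $(4)$ are equivalent. The constant $1/4$ is optimal: for every large prime $p$ there are an $n$ with least prime factor $p$ and two $n$-by-$n$ $(0,1)$ circulants of weight $2\sqrt p+O(p^{1/4})$ which satisfy $(4)$ but not $(3)$.
\end{theorem}

For $k=4$ and $k=5$, the four conditions were known to be equivalent when all prime factors of $n$ exceed $24$ and $40$, respectively \cite[Theorem 7.2]{WZ}. The same paper gives counterexamples for $(n,k)=(8,4)$ and $(12,4)$, and for $k\ge6$ with $n>2k+10$. Koike and Kov\'acs \cite{KK} showed that in weight $4$ conditions (1) and (2) are equivalent precisely when $8\nmid n$. Their method is group-theoretic and does not address (4). The pairs with $AA^T=BB^T$, known as \emph{homometric} pairs, were classified by Rosenblatt and Berman \cite{Ro} for $k=4$ and by Erickson and Jones \cite{EJ} for $k=5$, and we use both classifications. For the related spectral \'Ad\'am problem on circulant graphs, see \cite{ET,MPS}.

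As in \cite{WZ}, we turn an equality of eigenvalues into a vanishing sum of roots of unity. In weights $4$ and $5$ the sum has $24$ or $40$ terms. We avoid classifying such sums by cutting them into short pieces, whose lengths are bounded by Mantel's theorem, and by comparing multiplicities and traces of eigenvalues.

Sections~\ref{sec eig} and \ref{sec roots} contain the tools. In Section~\ref{sec large} we treat the case in which $n$ has only large prime factors. Sections~\ref{sec prelim}--\ref{sec square} handle the primes $2$ and $3$ in weights $4$ and $5$. In Section~\ref{sec ex} we construct the counterexamples and finish the proofs of both theorems.

\section{Eigenvalues of circulants}\label{sec eig}

From now on $A$ and $B$ denote $k$-element subsets of $\Z_n$, or multisets when we say so. A \emph{multiplier} is multiplication by a unit. Let $\Delta(A)$ be the multiset of the $k^2$ differences of elements of $A$, and put
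\[ f=\Delta(A),\qquad g=\Delta(B),\qquad M=\lfloor k^2/4\rfloor. \]
If $f=ug$ for a unit $u$, then (3) holds.

We regard multisets as functions, and write $[x]$ for the multiset $\{x,-x\}$, which we call a \emph{class}. For a function $h$, a subset $X$ and a character $\chi$, put $h(X)=\sum_{x\in X}h(x)$ and $\chi(h)=\sum_xh(x)\chi(x)$. The \emph{type} of $A$ modulo a subgroup $L$ is the partition of $k$ cut out by the cosets of $L$. The sum of the squares of its parts is $f(L)$, and for $k\le5$ this number determines the type.

The eigenvalues in (4) are the numbers $\chi(f)=|\chi(A)|^2$. We call $A$ and $B$ \emph{cospectral} if (4) holds, and we call $A$ \emph{connected} if its differences generate $\Z_n$. The multiplicity of $k^2$ is the index of the subgroup generated by the differences \cite[Proposition 2.5]{WZ}. Hence cospectral sets can be translated into a subgroup in which both are connected. For subsets of a subgroup, it makes no difference whether cospectrality, affine equivalence, or the relation $f=ug$ is tested in the subgroup or in $\Z_n$. So in the positive results we may assume connectedness, and a counterexample for $n$ gives one for every multiple of $n$.

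For $d\mid n$, let $A_d$ be the image multiset of $A$ in $\Z_d$. The $\varphi(d)$ characters of order $d$ give a set of Galois conjugate eigenvalues. We write $\lambda_d(A)$ for any of them, and call $d$ their \emph{level}. Level $d$ is \emph{matched} if $\lambda_d(A)\sim\lambda_d(B)$, where $\sim$ denotes conjugacy. Cospectrality says that, for every $\lambda$,
\begin{equation}\label{count}
\sum_{d:\ \lambda_d(A)\sim\lambda}\varphi(d)=\sum_{d:\ \lambda_d(B)\sim\lambda}\varphi(d).
\end{equation}
Matched levels may be deleted from both sides. Let $\zeta_d$ be a primitive $d$th root of unity. The \emph{conductor} of $\lambda$ is the least $e$ with $\lambda\in\Q(\zeta_e)$, and only multiples of $e$ occur in \eqref{count}. We say that $\lambda_d(A)$ \emph{drops} at a prime $p\mid d$ if it lies in $\Q(\zeta_{d/p})$. Equivalently, it is fixed by the group $K_p$ of units of $\Z_d$ congruent to $1$ mod $d/p$.

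\begin{proposition}[\cite{Ro,EJ}]\label{hom}
Suppose that $k=4$ and $8\nmid n$, or that $k=5$ and $\gcd(n,10)=1$. If $f=g$, then $A$ and $B$ are affinely equivalent.
\end{proposition}

\begin{proof}
For $k=5$, the classification in \cite{EJ} shows that $B=\pm A+v$ when $n$ is prime to $10$; see also \cite[Lemma 7.1]{WZ}. For $k=4$, by \cite[Theorem 3.9]{Ro}, the only pairs with $B\ne\pm A+v$ are, up to translating and negating each set,
\[ \{0,\pm n/4,x,x+n/2\}\quad\text{(one set for each sign)} \]
and $\frac n{13}\{0,1,4,6\}$, $\frac n{13}\{0,2,3,7\}$. The first pair is related by the multiplier which is $-1$ mod $4$ and $1$ mod $n/4$. For the second, $2-2\{0,1,4,6\}=\{0,2,3,7\}$ in $\Z_{13}$.
\end{proof}

\begin{lemma}\label{mantel}
If $A$ is a $k$-multiset and $t$ has order at least $4$ modulo a subgroup $L$, then $f(t+L)\le M$.
\end{lemma}

\begin{proof}
Join two elements of $A$ when their difference lies in $\pm t+L$. This graph has $f(t+L)$ edges and no triangles, so Mantel's theorem applies.
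\end{proof}

We also use Kronecker's theorem that an algebraic integer with all conjugates in $[-2,2]$ has the form $\zeta+\zeta^{-1}$, with $\zeta$ a root of unity. It implies:
\begin{itemize}
\item[(K)] If $8\nmid n$, an algebraic integer in $\Q(\zeta_n)$ with all conjugates in $(-1.6,1.6)$ is $0$ or $\pm1$.
\end{itemize}

\section{Vanishing sums of roots of unity}\label{sec roots}

Let $H$ be a cyclic group with a faithful character $\chi$, let $\OO=\Z[\zeta_N]$ with $N$ prime to $|H|$, and let $h\colon H\to\OO$. We call $\chi(h)$ the \emph{value} of $h$. Fix a prime $p$ dividing $|H|$, and let $P$ be the subgroup of order $p$. The \emph{slices} of $h$ at $p$ are its restrictions to the cosets of $pH$. The restriction to $pH$ is the \emph{central} slice. If $p^2\nmid|H|$, then $H=P\oplus pH$, and we view the slices as functions $h_j(x)=h(j+x)$ on $pH$, indexed by $j\in P$.

The next lemma is standard. It follows from the fact that $\Q(\zeta_{N|H|})$ has degree $p$ or $p-1$ over $\Q(\zeta_{N|H|/p})$.

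\begin{lemma}\label{slice}
If $p^2$ divides $|H|$, then $\chi(h)=0$ if and only if all slices have value $0$. Otherwise, $\chi(h)=0$ if and only if all slices have the same value. When $\OO=\Z$, we have $\chi(h)\in\Q(\zeta_{|H|/p})$ if and only if the corresponding condition holds for the noncentral slices.\qed
\end{lemma}

Suppose $h\neq0$ and $\chi(h)=0$. A \emph{carrier} of $h$ is a minimal subgroup $L$ such that the restriction of $h$ to each coset of $L$ has value $0$. Clearly $L\ne0$. By Lemma~\ref{slice} and minimality, $|L|$ is squarefree, and for each prime $p$ dividing $|L|$ some coset of $L$ has $p$ slices with a common nonzero value.

A \emph{term} is a function which takes a root of unity in $\OO$ at one point and vanishes elsewhere. The \emph{length} of $h$ is the least number of terms with sum $h$. A \emph{line} is a function which equals a constant root of unity on a coset of a subgroup of prime order, and vanishes elsewhere.

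\begin{lemma}\label{short}
Suppose all prime factors of $|H|$ are at least $q\ge3$, and let $h\ne0$ have value $0$. Then the support of $h$ has at least $q$ points. If $h$ has length less than $2q$, then $h$ is a line.
\end{lemma}

\begin{proof}
Let $L$ be a carrier and $p$ the largest prime dividing $|L|$. Some coset of $L$ has $p$ slices with a common nonzero value, which proves the first claim. If the length is less than $2q$, one of these slices is a single term. Suppose another slice differs from it. Then $|L|\ne p$, so $p\ge q+2$. By the first claim the other slice has length at least $q-1$, so the total length is at least $(p-1)+(q-1)\ge2q$, a contradiction. Thus $h$ is a line on this coset. The rest of $h$ has value $0$ and length less than $q$, so it vanishes.
\end{proof}

Let $n=\ell^sm$ with $\ell$ a prime not dividing $m$, and write $\Z_n=T\oplus H$ with $|H|=m$. Given a faithful character $\chi$, we can \emph{fold} an integer-valued function $h$ on $\Z_n$ to the function $x\mapsto\sum_{t\in T}h(t+x)\chi(t)$ from $H$ to $\Z[\zeta_{\ell^s}]$. Folding preserves the value. For $s>0$ put $\pi=1-\zeta_{\ell^s}$. The folded function is congruent mod $\pi$ to the image of $h$ in $H$. It is zero exactly when $h$ is constant on the cosets of the subgroup $E$ of order $\ell$.

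\begin{corollary}\label{rigid}
Suppose $k\ge4$ and all prime factors of $m$ exceed $M$. Let $X,Y$ be multisets in $\Z_n$ of size at most $M$ with $\chi(X)=\chi(Y)$. If $n=m$, then $X=Y$. If $s>0$ and $|X|\equiv|Y|\pmod\ell$, then $X$ and $Y$ agree after cosets of $E$ are deleted from each.
\end{corollary}

\begin{proof}
By Lemma~\ref{short}, the folding of $X-Y$ is zero or a line. If $n=m$, a line would need more than $M$ terms of one sign. In the other case, the sum of the folded function over $H$ is divisible by $\pi$, which is false for a line.
\end{proof}

\begin{remark}
Arguments of this kind go back to Mann \cite{Ma}. For related results on short vanishing sums, see \cite{LL,Xue} and \cite[Section 5]{WZ}.
\end{remark}

\section{The case of large prime factors}\label{sec large}

In this section $k\ge4$, all prime factors of $n$ exceed $M$, and $A,B$ are connected $k$-\emph{multisets}.

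\begin{lemma}\label{drop}
Suppose $\lambda_d(A)$ drops at $p$. Then $p^2\nmid d$, and the noncentral slices of $\Delta(A_d)$ all equal one multiset $c$. Moreover, either $d=p$, or $p=M+1$ and $c$ has a nonzero element.
\end{lemma}

\begin{proof}
The noncentral slices have size at most $M$ and are not all empty. So the first two claims follow from Lemma~\ref{slice} and Corollary~\ref{rigid}. If $c$ contains $y\ne0$, then Lemma~\ref{mantel} for $y+P$ gives $p-1\le M$. Otherwise, any two elements of $A_d$ with different components in $P$ have equal components in $p\Z_d$. Then all the latter components agree, and $d=p$.
\end{proof}

\begin{proposition}\label{allmatched}
If $A$ and $B$ are cospectral, then every level is matched.
\end{proposition}

\begin{proof}
By Lemma~\ref{drop}, an eigenvalue of conductor $e>1$ can occur only at levels $e$ and $(M+1)e$. These contribute $\varphi(e)$ and $M\varphi(e)$ to \eqref{count}, so the sum determines which levels occur. A rational eigenvalue $\lambda<k^2$ can occur only at a prime level $p$, and then $p\mid k^2-\lambda$. This determines $p$, because a product of two primes exceeding $M$ is larger than $k^2$.
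\end{proof}

\begin{proposition}\label{levelwise}
If every level is matched, then $f=ug$ for some unit $u$.
\end{proposition}

\begin{proof}
After applying a multiplier to $B$, the function $h=f-g$ has value $0$ at a faithful character $\chi$. The average of $\psi(h)$ over the characters $\psi$ of any one order is $0$. Hence $h$ sums to $0$ on every subgroup, and so on the set of elements of any one order.

Suppose $h\ne0$, and let $L$ be a carrier. By Lemma~\ref{mantel} and Corollary~\ref{rigid}, $h$ is supported on $L$. Write $L=P\oplus L'$, where $p=|P|$ is the largest prime dividing $|L|$. The slices $h_j$ on $L'$ have a common value $c\ne0$. Since $h_0$ is even, $c$ is real. The trace of $\chi(x)$ depends only on the order of $x$, so $c=\chi(h_0)$ has trace $0$. Thus $c$ is irrational, and $L'\ne0$.

Suppose $|L'|$ is prime. Then $h_j=h_0+v_j$ with constants $v_j$, and $h(L)=h(L')=0$ gives $\sum v_j=0$. For nonzero $y\in L'$ we get $p|h_0(y)|=|h(y+P)|\le M$. So $h_0(y)=0$ and $c$ is rational, a contradiction.

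Hence $|L|$ has at least three prime factors, so $p\ge M+7$. Choose a noncentral slice $e$ whose support has the least size $\sigma$. As $c$ is real and irrational, $\sigma\ge2$. So $e(y)\ne0$ for some $y\ne0$, and by Lemma~\ref{mantel} at most $M$ slices equal $e$. At least six noncentral slices therefore differ from $e$. By Lemma~\ref{short}, each of them has support of size at least $M+1-\sigma$. The support of $h$ thus has size at least
\[ M\sigma+6\max(\sigma,M+1-\sigma)\ge8M-6. \]
(For $M\ge6$ use $\sigma\ge2$. For $M=4$ treat $\sigma=2$ and $\sigma\ge3$ separately.) But this size is at most $2k(k-1)\le8M-8$.
\end{proof}

These two propositions prove the first assertion of Theorem~\ref{large}. Together with Proposition~\ref{hom}, they show that (4) implies (1) when $k\in\{4,5\}$ and $n$ is prime to $k!$.

\section{Preliminaries for $k=4$ and $k=5$}\label{sec prelim}

In the remaining positive cases of Theorem~\ref{main} we have $n=\ell^sm$, where $s\geq 1$, all prime factors of $m$ exceed $M$, and
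\[ (k,\ell^s)\ \text{is one of}\ (4,2),\ (4,4),\ (4,3^s),\ (5,3). \]
Through Section~\ref{sec square} we assume this, and we let $A,B$ be connected cospectral sets. We keep the notation $T,H,E,\pi$, and put $F=\Delta(A_m)$ and $F'=\Delta(B_m)$. Our first aim is to show that $F'=uF$ for a unit $u$.

\begin{lemma}\label{unique}
Let $d$ be odd, and if $k=5$ assume $d\mid m$. Let $X$ be a connected $k$-multiset in $\Z_d$. Suppose that a prime $p>M$ divides $d$ exactly once, and that the noncentral slices of $\Delta(X)$ at $p$ all equal $c$. Then $d$ determines $\Delta(X)$ up to a multiplier. If $k=4$ and $d\ne p$, then $p=5$ and $c=\{0,y,-y\}$ with $y$ a generator of $5\Z_d$.
\end{lemma}

\begin{proof}
Let $(k_1,k_2,\dots)$ be the type of $X$ mod $p$. Then $(p-1)|c|=k^2-\sum k_i^2$ and $|c|\ge k_1k_2$. Also $c=-c$.

For $k=4$ this forces type $(1,1,1,1)$, so the central slice is supported on $0$. The pair $(p,c)$ is $(13,\{0\})$, $(7,[y])$ or $(5,\{0,y,-y\})$. In the second case $y=0$, since four elements cannot have all their differences equal to $\pm y\ne0$. Connectedness now gives the result.

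For $k=5$, either $(p,|c|)=(11,2)$, or $(p,|c|)=(7,3)$ and the type is $(2,1,1,1)$. This settles the case $d=p$. Otherwise Lemma~\ref{drop} gives $p=7$ and $c=\{0,y,-y\}$ with $y\ne0$. The central slice consists of five $0$'s and a class $[x]$. Here $x\ne0$, because $c$ has no repeated element. The graph of Lemma~\ref{mantel} for $y+P$ has six edges coming from noncentral slices, so it is $K_{2,3}$. The two elements with difference $x$ therefore have a common neighbor. Hence $x=\pm2y$, and $y$ generates $7\Z_d$.
\end{proof}

When $n$ is even, levels $e$ and $2e$ contribute equally to \eqref{count}. The next lemma tells them apart.

\begin{lemma}\label{sign}
Suppose $\ell=2$ and $e\mid m$.
\begin{itemize}
\item[(a)] $\lambda_e(A)$ is not of the form $|1+\eta|^2$ with $\eta^{2e}=1$.
\item[(b)] If all proper divisors of $e$ are matched, then $\lambda_e(A)\not\sim\lambda_{2e}(B)$.
\end{itemize}
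\end{lemma}

\begin{proof}
Suppose $|\alpha|=|\beta|$, where $\alpha$ is a character sum of $A$ of order $e$, and $\beta$ is $1+\eta$ or a character sum of $B$ of order $2e$. We use induction on $e$. If $e=1$, then $|\alpha|^2-|\beta|^2$ is $12$ or $16$. Otherwise let $p$ be the largest prime dividing $e$, and $e'$ the part of $e$ prime to $p$. Deleting the $p$-power component of each root of unity gives sums $\alpha',\beta'$ of the same kind for $e'$, with
\[ |\alpha'|^2-|\beta'|^2=pc,\qquad c\in\Z[\zeta_{e'}]. \]
Thus $e'>1$, and $c\ne0$ by induction.

Two summands of $\alpha'$ have a ratio of odd order at least $5$. In some conjugate their angle is at least $144^\circ$, and there $|\alpha'|^2<7$. Likewise $|\beta'|^2<11$ in some conjugate: in case (b) an angle of at least $108^\circ$ is available. If $p\ge11$, then (K) gives $c=\pm1$, which contradicts one of these two bounds. So $p=7$, and $e'$ is a power of $5$.

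In case (a), all conjugates of $c-1$ lie in $[-11/7,9/7]$. By (K), $c$ is $1$ or $2$, contrary to the bound on $\alpha'$.

In case (b), expand $|\alpha'|^2-|\beta'|^2$ as $\sum h(z)z$, summed over the $e'$th roots of unity. As this number is divisible by $7$, the function $h$ is constant mod $7$ on each coset of the group $\mu_5$ of fifth roots of unity. The pairs in $B$ with odd difference form a graph $K_{1,3}$ or $K_{2,2}$. Let $n_0$ and $n_1$ count its edges whose difference has order $1$ and $5$ mod $e'$. The divisors of $e'$ are matched, so
\[ h(1)=4n_0,\qquad h(\mu_5)=4(n_0+n_1),\qquad \textstyle\sum_zh(z)\in\{12,16\}. \]
Therefore $n_1\equiv4n_0\pmod7$, and $(n_0,n_1)$ is $(0,0)$ or $(2,1)$.

On any other coset of $\mu_5$ we have $\sum|h|\le8$, so $h$ sums to $0$, $\pm5$ or $\pm7$ there. These cosets come in inverse pairs. Only $24$ terms are available, so at most two pairs have nonzero sum. If $(n_0,n_1)=(0,0)$, then $6$ or $8$ is a sum of two numbers from $\{0,\pm5,\pm7\}$, which is false.

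If $(n_0,n_1)=(2,1)$, the three edges connect $B$. Hence $e'=5$, the graph is $K_{1,3}$, and $B$ has type $(3,1)$ mod $5$, as does $A$. Then $|\alpha'|^2=10+3(w+\bar w)$ and $|\beta'|^2=2+z+\bar z$ with $w,z\ne1$. So $h(1)=8$ and $h(z)\in\{2,-1\}$, which are incongruent mod $7$.
\end{proof}

\begin{proposition}\label{quot}
Every level dividing $m$ is matched. Hence $F'=uF$ for some unit $u$.
\end{proposition}

\begin{proof}
We use induction on the level $e>1$. If both $\lambda_e(A)$ and $\lambda_e(B)$ have conductor less than $e$, apply Lemmas~\ref{drop} and \ref{unique}. So suppose that $\lambda=\lambda_e(A)$ has conductor $e$. For a multiple $d$ of $e$, the ratio $\varphi(d)/\varphi(e)$ is odd only if $d$ is $e'$ or $2e'$, where $e'$ has the same prime factors as $e$. By parity in \eqref{count}, it suffices to show that $\lambda$ occurs at no such level $d\ne e$, for either set.

Lemma~\ref{drop} excludes $d=e'$. Lemma~\ref{sign}(b), applied to $(A,B)$ and to $(A,A)$, excludes $d=2e$. Suppose $d=2e'$ with $e'\ne e$. Then $\lambda$ drops at a prime $p$ with $p^2\mid e'$, so the noncentral slices have value $0$. They have size at most $4$, so they fold to zero by Lemma~\ref{short}, and their sizes are even. Hence the type mod $p$ is $(1,1,1,1)$ or $(2,2)$. In the first case $\lambda=4$. In the second, one of the two pairs has character sum $0$, so $\lambda=|1+\eta|^2$, and $\eta^{2e}=1$ since $\lambda$ has conductor $e$. Both contradict Lemma~\ref{sign}(a).

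The last assertion follows from Proposition~\ref{levelwise}.
\end{proof}

Call a set \emph{degenerate} if it contains a coset of $E$. Note that if $n$ is even, then level $2$ is matched, by parity in \eqref{count}.

\begin{proposition}\label{degen}
If $A$ and $B$ are both degenerate, then they are affinely equivalent.
\end{proposition}

\begin{proof}
If $(k,\ell)=(4,3)$, each set is a translate of $E\cup\{x\}$ with $x$ a unit. Otherwise we may write $A=E\cup\{(i,x),(j,y)\}$ in $T\oplus H$. Apart from $\ell^2+2$ zeros, $F=\ell[x]+\ell[y]+[x-y]$. Reducing mod $\ell$ away from $0$ recovers $[x-y]$, and then we recover $\{[x],[y]\}$. In a group of odd order, $[x]$, $[y]$ and $[x-y]$ determine $\pm(x,y)$. So by Proposition~\ref{quot} we may assume $B=E\cup\{(i',x),(j',y)\}$.

We may still add an element of $E$ to both $i$ and $j$, or negate both. The characters nontrivial on $E$ give the eigenvalue $4$ at least once if $i=j$, and never if $i\neq j$. This settles the case $T=E$, since the other levels are matched.

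Now let $T=\Z_4$. Each of $(i,j)$ and $(i',j')$ can be reduced to $(1,1)$, $(1,3)$, $(1,0)$ or $(0,1)$. Level $2$ separates the first two from the last two. The first two agree on the characters trivial on $E$, so the eigenvalue $4$ separates them.

It remains to treat $(i,j)=(1,0)$ and $(i',j')=(0,1)$. Here the levels $e$ and $4e$ are matched for all $e\mid m$. Let $\xi,\eta$ be the values at $x,y$ of a faithful character of $H$. Then $|2-\xi+\eta|^2=|2+\xi^r-\eta^r|^2$ for some integer $r$. Putting $z=\xi/\eta$ and reducing mod $2$ gives $(z-z^r)(1-z^{-r-1})\equiv0$. A difference of distinct roots of unity of odd order is prime to $2$, so $[r(x-y)]=[x-y]$. The rest of the equation gives $[x]+[rx]=[y]+[ry]$, by Corollary~\ref{rigid}. If $[x]=[y]$, then $\pm1$ interchanges $x$ and $y$. Otherwise $\pm r$ does so, and it is a unit mod $m$ because $x,y$ generate $H$. This multiplier, taken to be $1$ on $T$, maps $A$ to $B$.
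\end{proof}

\section{The case $n=\ell m$}\label{sec once}

Here $T=E$, and $\OO$ is $\Z$ or $\Z[\zeta_3]$. Fix a faithful character $\chi$, and let $C,C'\colon H\to\OO$ be the foldings of $f,g$. Thus $C\equiv F$ and $C'\equiv F'$ mod $\pi$.

\begin{lemma}\label{bound}
If $\lambda=\lambda_d(A)$ drops at a prime $p>M$, then $\lambda\le15/2$ for $k=4$, and $\lambda<13$ for $k=5$.
\end{lemma}

\begin{proof}
Split the character sum of $A$ into partial sums according to residues mod $p$. If there are only two, some noncentral slice is empty, so all have value $0$. Then one partial sum vanishes, and $\lambda\le(k-2)^2$. Otherwise the central slice has value $v\le(k-2)^2+2$. If $p^2\mid d$, then $\lambda=v$. If not, $\lambda=v-c$, where $c$ is the common value of the other slices. Since $v+(p-1)c$ is an eigenvalue of level $d/p$, it is nonnegative. So $\lambda\le pv/(p-1)$.
\end{proof}

\begin{proposition}\label{folded}
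If $\chi(f)=\chi(g)$, then $C=C'$.
\end{proposition}

\begin{proof}
Suppose $h=C-C'\ne0$, and let $L\le H$ be a carrier. Write $F'=uF$. The sets $A,B$ have the same type mod $E$, and this type determines $C(0)$, so $h(0)=0$.

\emph{Step 1: $h$ is supported on $L$.} For nonzero $t\in H/L$, put $x=F(t+L)$ and $y=F'(t+L)$. By Lemmas~\ref{mantel} and \ref{short}, $h$ is zero or a line on $t+L$. It is a line exactly when $x\not\equiv y\pmod\ell$, and then we call $[t]$ \emph{bad}. The numbers $x$ and $y$ have the same sum over all nonzero classes, so there cannot be exactly one bad class.

At a bad class, $x+y>M$, so $x,y>0$. If $\ell=3$, then $F-F'$ has a constant nonzero residue mod $3$ along the line, so
\[ \max(2x+y,\,x+2y)\ge2(M+1). \]
In all cases $\max(x,y)\ge M-1$. A $k$-multiset in $H/L$ with a difference $t\neq 0$ of multiplicity at least $M-1$ occupies consecutive terms of a progression with step $t$. The multiplicities of $[t],[2t],\dots$ are then
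\begin{align*}
k=4:&\quad (3),\ (4),\ (3,2),\ (4,1)\ \text{ or }\ (3,2,1);\\
k=5:&\quad (6),\ (6,1),\ (6,2)\ \text{ or }\ (5,3,1).
\end{align*}
(If $t$ has order $5$, then $(3,2,1)$ becomes $(3,3)$, and no class is bad.) So if bad classes exist, they are the unique class $[t]$ with $x\ge M-1$ and the unique class $[ut]$ with $y\ge M-1$. At each, $x$ and $y$ are distinct entries of one list above. The inequalities leave only $\{3,2\}$ and $\{4,1\}$ with $\ell=2$, and $\{6,2\}$. In each case $[ut]=[2t]$ and $[2ut]=[t]$. So $t$ has order $5$, whence $k=4$, $\ell=2$ and $u\equiv\pm2\pmod5$.

Now $A_m$ has type $(2,1,1)$ mod $L$, and the $x+y=5$ differences in $t+L$ are the five points of the line. Two of them join the pair of congruent elements to a third element. So the difference $z$ of that pair has order $5$. But then the support of $h$ on $L$ is $\{\pm z,\pm2z\}$, contrary to Lemma~\ref{short}.

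\emph{Step 2: a trace condition.} Write $L=P\oplus L'$, where $p=|P|$ is the largest prime dividing $|L|$. The slices of $h$ on $L$ have a common value $c\ne0$, which is real since $h(-x)=\overline{h(x)}$. As $h(0)=0$, we have $L'\ne0$. So $p\ge7$ if $k=4$, and $p\ge11$ if $k=5$. Choose a character $\psi$ of order $n/p$ which agrees with $\chi$ on $E\oplus L'$. It is trivial on $P$, so
\[ \psi(f)-\psi(g)=pc. \]
We claim that level $n/p$ is matched, so that $c$ has trace $0$.

Level $n$ and the divisors of $m$ are matched. Hence the claim follows from \eqref{count} if $\psi(f)$ or $\psi(g)$ has conductor divisible by $m/p$. Otherwise Lemma~\ref{bound} applies to all conjugates of both numbers, and (K) gives $c=\pm1$. The smaller of the two has all its conjugates in $[0,2)$. Subtracting $1$ and using (K), we see that both are rational. They are congruent mod $\pi$ to $\psi(F)$ and $\psi(uF)$, which are conjugate over $\Q(\zeta_\ell)$. So they are congruent mod $\ell$, which is absurd as they differ by $p$.

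\emph{Step 3: a short slice.} The length of $h$ is at most $2k(k-1)<4p$, so some slice $e$ has length at most $3$. The function $e(x)-\overline{e(-x)}$ has value $0$, length at most $6$, and sum divisible by $\pi$. It vanishes by Lemma~\ref{short}. As $c$ is irrational, it follows that $c=r+\zeta+\bar\zeta$, where $r\in\{0,\pm1\}$ and $\zeta$ is a root of unity of squarefree order $N$ with $\varphi(N)\ge4$. The average of the conjugates of $c$ is then $r\pm2/\varphi(N)\ne0$, a contradiction.
\end{proof}

To pass from $C=C'$ to $f=g$, we need to recover $F$ from its residue mod $\ell$. This is where the number $39$ arises.

\begin{lemma}\label{residue}
Suppose $A$ is nondegenerate, and $u$ is a unit mod $m$ with $uF\equiv F\pmod\ell$ and $uF\ne F$. Then, up to an affine change of $A_m$, one of the following holds:
\begin{itemize}
\item[(i)] $(k,\ell,m)=(4,3,5)$, $A_m=\{-1,0,0,1\}$, $u=\pm2$;
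\item[(ii)] $(k,\ell,m)=(4,2,25)$, $A_m=\{0,1,2,4\}$, $u=\pm7$;
\item[(iii)] $k=\ell+2$, $m=17$, $A_m=\{-1,0,1,7\}$ or $\{-1,-1,0,1,7\}$, $u=\pm4$;
\item[(iv)] $(k,\ell,m)=(5,3,13)$, $A_m=\{0,0,2,3,4\}$.
\end{itemize}
\end{lemma}

\begin{proof}
There is a class $[t]$ with $F(t)\ge\ell$ and $[ut]\ne[t]$. We omit zeros when writing $F$.

If $(k,\ell)=(4,3)$, then $F$ has one of the patterns $(4)$, $(3,2)$, $(4,1)$, $(3,2,1)$ listed above. Apart from the constant pattern for $m=5$, the residues single out $[t]$ or $[2t]$, except in case (i). If $k=5$ and $A_m$ has type $(2,2,1)$, the nonzero multiplicities of classes in $F$ are $(4,2,2)$, or $(4,4)$, or $6$ and $2$ at $[t]$ and $[2t]$. In each case $uF\equiv F$ forces $uF=F$.

Otherwise, up to translation and the sign of $t$, we are in one of the following cases.
\[
\begin{array}{cll}
&A_m&F\\ \hline
\text{a}&0,t,y,y+t&2[t]+2[y]+[y-t]+[y+t]\\
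\text{b}&0,0,t,y,y+t&3[t]+3[y]+[y-t]+2[y+t]\\
\text{c}&-t,0,t,y&2[t]+[2t]+[y-t]+[y]+[y+t]\\
\text{d}&-t,-t,0,t,y&3[t]+2[2t]+[y-t]+[y]+2[y+t]\\
\text{e}&-t,0,0,t,y&4[t]+[2t]+[y-t]+2[y]+[y+t]\\
\text{f}&0,t,2t,3t,y&3[t]+2[2t]+[3t]+\sum_{i=0}^3[y-it]\\
\text{g}&0,t,2t,y,y+t&3[t]+[2t]+[y-2t]+2[y-t]+2[y]+[y+t]
\end{array}
\]
In (a) and (b), $u$ permutes $[y-t]$ and $[y+t]$. So it permutes $[t]$ and $[y]$, and $uF=F$. In the other cases, if $y\notin\langle t\rangle$, then the residues on $\langle t\rangle$ force $[ut]=[t]$. So $t$ generates $H$, and we take $t=1$. Let $r>1$ be the order of $u$ modulo $\pm1$. If all classes with nonzero residue are classes of units, then
\begin{equation}\label{free}
r\text{ divides the number of classes with each nonzero residue.}
\end{equation}

First suppose that the classes displayed in the relevant row are distinct.

In (f), $u$ fixes $[2]$, which is impossible. In (e), $u$ fixes $[y]$, so $y$ is not a unit and $[u]\ne[2]$. By symmetry $[u]=[y+1]$. Then $[2y+2]$ is $[1]$ or $[y-1]$, which makes $y$ a unit. In (g), $u$ permutes $[y]$ and $[y-1]$, so $u=\pm(2y-1)$. Then $[4y-2]$ is $[y-2]$ or $[y+1]$. So $y$ is $1/5$ or $4/5$, and \eqref{free} fails.

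In (c) and (d), $u$ permutes $[2],[y-1],[y],[y+1]$. No $v\ne\pm1$ with $v^2=1$ does this. Indeed, up to signs we would have $y=2v$ or $y=2v-1$, and $2v\pm1$ are units with product $3$. In the first case $v$ interchanges the classes $[2v\pm1]$, so $v+2=\pm(2v-1)$, which gives $8=0$. In the second, $y$ is a unit and $y-1$ is not, so $v$ fixes $[y]$ and $v=\pm1$.

Now put $w=y^2+2$. The second, fourth and sixth power sums of $2,y-1,y,y+1$ are $3w$, $3w^2+6$, and $102$ plus a multiple of $w$. They are annihilated by $u^2-1$, $u^4-1$ and $u^6-1$ respectively. Hence $u^4=1$ and $17(u^2-1)=0$. By the previous paragraph $u^2=-1$. So $m=17$ and $y=\pm7$. In (d), $u$ takes $[2]$ to $[y+1]$, so $y=7$. This is case (iii).

Finally suppose that two displayed classes coincide. In (c), (d), (e) this means $y\in\{\pm2,\pm3,\pm\frac12\}$. Up to reflection, it means $y\in\{4,5,6,\frac12,\frac32\}$ in (f), and $y\in\{3,4,\frac12,\frac32\}$ in (g). We rescale to clear denominators.

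Case (c) gives $\{0,1,2,3\}$, which falls under (a), or $\{0,1,2,4\}$, where $F=2[1]+2[2]+[3]+[4]$. This $F$ is constant away from $0$ for $m\le7$. For larger $m$, the unit $u$ interchanges $[3]$ and $[4]$. So $16\equiv\pm9\pmod m$, which is case (ii).

For $k=5$ we get the following multisets, shown with the multiplicities of $1,2,\dots$ as integer differences.
\[
\begin{array}{ll|ll}
0,0,1,2,3&(4,3,2)&0,1,2,3,4&(4,3,2,1)\\
0,1,1,2,3&(5,3,1)&0,1,2,3,5&(3,3,2,1,1)\\
0,0,1,2,4&(3,3,1,2)&0,1,2,4,5&(3,2,2,2,1)\\
0,1,1,2,4&(4,2,2,1)&0,1,2,3,6&(3,2,2,1,1,1)\\
0,2,2,3,4&(3,4,1,1)&0,1,2,4,6&(2,3,1,2,1,1)\\
0,0,2,3,4&(2,3,2,2)&0,2,3,4,6&(2,3,2,2,0,1)
\end{array}
\]
If $m=7$, then the three nonzero classes must have equal residues. This happens only with multiplicities $(3,3,3)$, and then $uF=F$. If $m\ge11$ (where $[6]=[5]$ for $m=11$), condition \eqref{free} excludes all but the last three entries on the left. For $(4,2,2,1)$ we need $u=\pm4$, $[16]=[1]$ and $[8]=[3]$, which is impossible. For $(3,4,1,1)$ we have $r=3$, and a power of $u$ is $\pm2$. So $8\equiv\pm1$, which is again impossible. For $(2,3,2,2)$ we have $r=3$, and a power of $u$ is $\pm3$. So $m=13$, which is case (iv).
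\end{proof}

\begin{proposition}\label{once}
If $n=\ell m$ and $(n,k)\ne(39,5)$, then $A$ and $B$ are affinely equivalent.
\end{proposition}

\begin{proof}
The two sets have the same type mod $E$, so by Proposition~\ref{degen} we may assume that both are nondegenerate.

We first show that level $n$ is matched. This is clear from \eqref{count} and Proposition~\ref{quot} unless $\lambda_n(A)$ drops at some $p\mid m$. In that case Proposition~\ref{folded}, applied to $A$ and $vA$, gives $vF\equiv F\pmod\ell$ for all $v\in K_p$. By Lemma~\ref{residue}, either $m=p$ or $K_p$ fixes $F$. Lemma~\ref{drop} now shows that $p$ is unique and $p^2\nmid m$. So the conductor of $\lambda_n(A)$ is divisible by $m/p$. After deleting the divisors of $m$ from \eqref{count}, only $n$ and $n/p$ can remain. As $\varphi(n)>\varphi(n/p)$, level $n$ is matched.

After applying a multiplier to $B$, Proposition~\ref{folded} gives $C=C'$. Thus $f-g$ is constant on cosets of $E$. If $F=F'$, then $f=g$ and Proposition~\ref{hom} applies. Otherwise both sets fall under the same one of cases (i)--(iii). After affine changes, $A_m=B_m$ is the listed multiset and $C(x)=C'(ux)$ for all $x$, with $u=2$, $7$ or $4$ respectively. Let $\alpha$ be the folding of $A$, so that $C(x)=\sum_z\alpha(z+x)\overline{\alpha(z)}$. Given $A_m$, the function $\alpha$ determines $A$, and we normalize it by translating by $E$. Below, $\theta$ and $\eta$ are $\ell$th roots of unity, and the same reasoning applies to $B$.

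(i) The values of $\alpha$ at $-1,0,1$ are $\eta,-1,\theta$. So $C(1)=-\theta-\bar\eta$ and $C(2)=\theta\bar\eta$. From $|C(1)|=|C'(2)|=1$ we get $\theta\eta\ne1$. This leaves two affine classes: $\theta=\eta\ne1$, or exactly one of $\theta,\eta$ equals $1$. The function $C$ is real in the first class and not in the second, so $A$ and $B$ lie in the same class.

(ii) We have $C(1)=C'(7)=0$ and $C(2)=C'(14)=0$. So the values of $\alpha$ at $0,1,2,4$ are $1,\theta,-1,-1$. Then $-\theta=C(3)=C'(-4)=-1$. Likewise $\theta'=1$, so $A=B$.

(iii) We have $C(1)=C'(4)=0$, so the values of $\alpha$ at $-1,0,1,7$ are $-\bar\theta,1,\theta,\eta$. The values of $C$ at $2,8,7,6$ are then $-\theta^2,-\theta\eta,\eta,\eta/\theta$. Thus $C(x)=C'(4x)$ reads
\[ \theta^2=\theta'\eta',\qquad \theta\eta=\theta'^{-2},\qquad \eta=\theta'/\eta',\qquad \eta/\theta=\eta'. \]
These equations give $\eta=\eta'^4$ and $\eta'=\eta^{-4}$. So all four parameters equal $1$, and $A=B$.
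\end{proof}

\section{The case $\ell^2\mid n$}\label{sec square}

Here $k=4$. We identify $\Z_n$ with the group of $n$th roots of unity, and let $S$ be its subgroup of index $\ell$.

\begin{lemma}\label{type}
The sets $A$ and $B$ have the same type mod $S$.
\end{lemma}

\begin{proof}
For $\ell=2$ this holds because level $2$ is matched. Let $\ell=3$. The types $(3,1)$, $(2,2)$, $(2,1,1)$ have $\lambda_3=7,4,1$, and their noncentral slices at $3$ have sizes $3,4,5$. Delete the divisors of $m$ from \eqref{count} and reduce mod $4$. Only the levels $3^j$ remain. If $j\ge2$ and $\lambda_{3^j}$ is rational, then a noncentral slice is a vanishing sum of $3^j$th roots of unity. So it has size $3$, three summands of the character sum cancel, and $\lambda_{3^j}=1$. Hence \eqref{count} for $\lambda=4$ and $\lambda=7$ shows that level $3$ is matched.
\end{proof}

\begin{proposition}\label{one}
If $A$ is nondegenerate and $|\sum_{a\in A}a|=|\sum_{b\in B}b|$, then $f=g$.
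\end{proposition}

\begin{proof}
By Lemma~\ref{slice}, $f$ and $g$ have equal values on each coset of $S$. We may translate or invert either set.

\emph{Type $(3,1)$.} Move the isolated element of each set to $1$, and let $\gamma,\delta$ be the sums of the two triples. If $\ell=2$, then $|\gamma|=|\delta|$ and $\operatorname{Re}\gamma=\operatorname{Re}\delta$. So for either $\ell$ we have $\gamma=\delta$, after inverting $B$ if necessary. Corollary~\ref{rigid} gives $A=B$.

\emph{Type $(2,2)$.} A multiset $\{z,\bar z,w,\bar w\}$ is determined by its sum, unless $\ell=2$ and the sum is $0$. This follows from Corollary~\ref{rigid}. Indeed, for $\ell=3$ the only such multiset containing a coset of $E$ is $\{\zeta_3,\bar\zeta_3,1,1\}$. For $\ell=2$ and nonzero sum, the only coset it can contain is $\{i,-i\}$.

Let the pairs in $A$ be $\{a_1,a_2\}$ and $\{a_3,a_4\}$, and apply this observation to the central slice. Outside the exceptional case, we may take $B=\{a_1,a_2,\eta a_3,\eta a_4\}$ with $\eta\in S$. Put $\gamma=(a_3+a_4)\overline{(a_1+a_2)}\ne0$. The noncentral slices give $\eta\gamma\in\{\gamma,\bar\gamma\}$. So $B=A$ or $B=a_1a_2A^{-1}$.

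In the exceptional case, both sets have the form $\{1,y,x,-xy\}$ with $y\in S$ and $x\notin S$. Put $z=x/y$ and $w=-xy$. The eigenvalue is $4+z+\bar z+w+\bar w$. It differs from $4$, because $x^2\ne1$ and $y^2\ne1$ for $A$. So it determines $\{z,\bar z,w,\bar w\}$. The other eight differences are the square roots of $(-zw)^{\pm1}$ and $(-w/z)^{\pm1}$. Hence $f=g$.

\emph{Type $(2,1,1)$.} Here $n$ is odd. The central slice determines the ratio of the pair up to inversion, so we may write
\[ A=\{y,\bar y,x\rho,x\bar\rho\},\qquad B=\{y,\bar y,x'\sigma,x'\bar\sigma\}, \]
with $x,x',y\in S$ and $\rho,\sigma$ in the same nontrivial coset of $S$. Put $Y=y+\bar y$, $X=x+\bar x$ and $X'=x'+\bar x'$. Then
\[ \rho^{-2}+YX\rho=\sigma^{-2}+YX'\sigma. \]
If $\rho=\sigma$, then $X=X'$ and $B=A^{\pm1}$. Otherwise the real lines $\rho^{-2}+\mathbb R\rho$ and $\sigma^{-2}+\mathbb R\sigma$ meet only at $\rho^{-2}+\sigma^{-2}+\rho^2\sigma^2$. Hence $YX-\tau-\bar\tau=0$, where $\tau=\rho\sigma^2$.

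Fold this relation. It has six terms, and its sum over $H$ is $2$ mod $\pi$. By Lemma~\ref{short} it is a line with five points and constant $\theta\equiv1\pmod\pi$. Neither negative term can be alone at a point, so both lie at the same point. Then $\tau+\bar\tau=-\theta$, and $\tau$ has order $3$. By symmetry, so has $\tau'=\sigma\rho^2$. As $\tau\ne\tau'$, we get $(\rho\sigma)^3=\tau\tau'=1$. This is impossible, since $\rho\sigma\notin S$ and $9\mid n$.
\end{proof}

\begin{proposition}\label{square}
If $\ell^2\mid n$, then $A$ and $B$ are affinely equivalent.
\end{proposition}

\begin{proof}
By Proposition~\ref{degen} we may assume that $A$ is nondegenerate. By Propositions~\ref{one} and \ref{hom}, it suffices to show that level $n$ is matched. Proposition~\ref{one}, applied to $A$ and its images under $K_p$, shows that $K_p$ fixes $f$ whenever $\lambda_n(A)$ drops at $p$.

Let $n=4m$. By Lemma~\ref{drop} for $A_m$, there is at most one odd such $p$, and $p^2\nmid m$. Delete the divisors of $m$ from \eqref{count}. The only levels other than $n$ at which $\lambda_n(A)$ can then occur are $n/2$ and, if $p$ exists, $n/p$ and $n/2p$. Together they contribute at most $\frac74\varphi(m)<\varphi(n)$. So level $n$ is matched.

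Let $9\mid n$. We may assume that both $\lambda_n(A)$ and $\lambda_n(B)$ have conductor less than $n$. So some $K_p$ fixes $f$. If $p^2\mid n$, the noncentral slices are unions of cosets of size $p$. This contradicts Lemma~\ref{mantel} for $p\ge5$, and it makes $A$ degenerate for $p=3$. So Lemma~\ref{unique} applies, and it shows that $A$ has type $(2,2)$ mod $S$. A degenerate set has type $(3,1)$, so $B$ is nondegenerate by Lemma~\ref{type}. Thus Lemma~\ref{unique} applies to $B$ as well, and $f=ug$ for a unit $u$.
\end{proof}

\section{Counterexamples and proofs of the main results}\label{sec ex}

We return to additive notation.

\begin{proposition}\label{examples}
In each of the following cases, $A$ and $B$ are cospectral and not affinely equivalent.
\begin{itemize}
\item[(a)] $6\mid n$ and $n\ge12$. With $w=\pm n/3\not\equiv1\pmod3$,
\[ A=\{w,-w,1,w+2\},\qquad B=\{w,-w,w+1,w+2\}. \]
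\item[(b)] $n=2w$ with $w\ge5$, and
\[ A=\{0,w,-1,1,w+3\},\qquad B=\{0,w,-1,w+1,w+3\}. \]
\item[(c)] $n=5w$ with $w>1$, and
\[ A=\{\pm w,1,1\pm w\},\qquad B=\{\pm2w,1,1\pm2w\}. \]
\item[(d)] $9\mid n$ and $n\ne9,45$. With $w=\pm n/3$ chosen so that $3\nmid1+w/3$,
\[ A=\{0,w,2w,1,4\},\qquad B=\{0,w,2w,1,4+w\}. \]
\item[(e)] $n=39$, $A=\{0,3,4,13,15\}$ and $B=\{0,4,13,15,16\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $z=\chi(1)$ for a character $\chi$. In (a), (b) and (d), the two sets have equal sums when $\chi(w)=1$.

(a) If $\omega=\chi(w)\ne1$, then $\chi(A)=-1+z+\omega z^2$. Replacing $z$ by $-z$ preserves $\omega$, and the sum over $B$ becomes $-1-\omega z+\omega z^2=-\omega z^2\,\overline{\chi(A)}$. So the sets are cospectral. Their odd differences are $[w-1]+2[w+1]$ and $[w-1]+2[1]$. A multiplier taking $g$ to $f$ must be $\pm(w+1)$, and must fix $[w-1]$. If $w\equiv2\pmod3$, then $w+1$ is not a unit. If $3\mid w$, then $(w+1)(w-1)=-1\ne\pm(w-1)$.

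(b) If $\chi(w)=-1$, the two sums are $z(\pm1+z^{-2}-z^2)$, which have equal absolute values. An affine equivalence preserves $\{0,w\}$, so its multiplier $u$ permutes $\{-1,1,3\}$ mod $w$. This forces $u\equiv\pm1\pmod w$. Then $\{-1,1\}$ maps to $\{-1,w+1\}$, although $2u=\pm2$ and $w+2\ne\pm2$.

(c) Here $f=g$. An affine equivalence must take $\{\pm w\}$ to $\{\pm2w\}$, and triple to triple. It therefore fixes the centers $0$ and $1$, so it is the identity.

(d) The remaining eigenvalues are $|1+z^3|^2$ and $|1+z^{3v}|^2$, where $v=1+w/3$ is a unit. So the sets are cospectral. An affine equivalence preserves $\{0,w,2w\}$, so its multiplier $u$ permutes $\{1,4\}$ mod $w$. As $w\nmid15$, we have $u\equiv1\pmod w$. Then $1\mapsto1$ and $4\mapsto4+w$, contradicting $3u=3$.

(e) Both sets have type $(3,2)$ mod $3$, and they agree mod $13$. Their differences are $\pm\{1,2,3,4,9,11,12,13,15\}$, together with $\pm10$ for $A$ and $\pm16$ for $B$. Hence $\Delta(4A)-\Delta(B)$ is the multiset $\pm\{5,18,31\}$ minus the multiset $\pm\{2,15,28\}$. These are cosets of the subgroup of order $3$, so level $39$ is matched as well. The only nontrivial cosets of this subgroup inside $f$ or $g$ are $\pm\{2,15,28\}$. So a multiplier taking $f$ to $g$ is $\pm1$ or $\pm14$. Neither works, since $f$ contains $1$ and $10$, while $g$ contains neither $14$ nor $10$.
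\end{proof}

\begin{remark}
For $n=12$, family (a) gives the example in \cite[Section 7]{WZ}, up to affine equivalence. The pairs (b) and (c) are homometric, so they occur in the classification of \cite{EJ}. Family (d) is modeled on the classical counterexamples to \'Ad\'am's conjecture \cite{AP,ET}.
\end{remark}

\begin{proposition}\label{six}
If $6\le k\le n/2$, then $\Z_n$ has two $k$-subsets which are homometric and not affinely equivalent.
\end{proposition}

\begin{proof}
We use the sets of Wiedemann and Zieve,
\begin{align*}
A&=\{0,3,5,k+3,k+4,k+5\}\cup\{7,8,\dots,k\},\\
B&=\{0,2,4,5,k+4,k+5\}\cup\{7,8,\dots,k\}.
\end{align*}
By \cite[Propositions 8.1 and 8.2]{WZ}, they have the same differences in $\Z$, and they fail (2) when $n>2k+10$. So let $2k\le n\le2k+10$. The multisets of gaps between cyclically consecutive elements differ, so $B\ne\pm A+v$. The multiplier of any affine equivalence fixes $f$.

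For $0<t<n$ we have $f(t)=D(t)+D(n-t)$, where $D$ counts differences in $\Z$. Here $D(t)=1$ for $k<t\le k+5$, and $D(t)=0$ for larger $t$. If $k\ge13$, then
\[ (D(1),\dots,D(5))=(k-5,\,k-5,\,k-6,\,k-6,\,k-5). \]
Also $D(t)\le k-7$ for $6\le t\le k-6$, and $D(t)\le6$ for $t\geq k-5$. So among nonzero classes, $f$ is largest exactly at $[1],[2],[5]$. Only $\pm1$ permutes these three classes.

For smaller $k$, the values $D(1),\dots,D(k)$ are as follows.
\[
\begin{array}{r|l@{\qquad}r|l}
6&2,2,1,1,2,2&10&5,5,4,4,6,4,4,3,2,3\\
7&2,3,2,2,3,1,3&11&6,6,5,5,6,5,5,4,3,2,3\\
8&3,3,3,3,4,2,2,3&12&7,7,6,6,7,5,6,5,4,3,2,3\\
9&4,4,3,4,5,3,3,2,3&&
\end{array}
\]
Inspection of the eleven values of $n$ for each row shows that only $\pm1$ fixes $f$, with four exceptions. They have $k=6$ and $n=12,13,15,20$, where the stabilizer is generated modulo $\pm1$ by $u=5,3,4,9$ respectively. For $n=12,13,20$ the set $uA$ is a translate of $\pm A$, so $A$ and $B$ are still inequivalent.

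For $(n,k)=(15,6)$ we use instead the two subsets
\[ (\Z_3\times\{2\epsilon\})\cup\{(0,-1),(0,0),(1,1)\},\qquad\epsilon=\pm1, \]
of $\Z_3\oplus\Z_5$. Their character sums are equal or complex conjugate, so they are homometric. An affine equivalence would act on $\Z_5$ as negation. It would then interchange $(0,-1)$ and $(1,1)$ while fixing $(0,0)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $k\le3$ is \cite[Theorem 1.1]{WZ}. The conditions on $n$ pass to divisors, so in the other listed cases we may assume connectedness. Then (4) implies (1) by Section~\ref{sec large} and Propositions~\ref{once} and \ref{square}.

Conversely, the sets $\{0,1,4,7\}$ and $\{0,1,3,4\}$ in $\Z_8$ satisfy (4) but not (1), by \cite[Section 2]{WZ}. Counterexamples pass to multiples of $n$. So this pair and Propositions~\ref{examples} and \ref{six} cover every unlisted $(n,k)$.
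\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
The first assertion was proved in Section~\ref{sec large}. Given a large prime $p$, put
\[ j=\lfloor\sqrt p\rfloor+1,\quad i=\lfloor\sqrt{j^2-p-1}\rfloor,\quad a=j-i,\quad b=j+i,\quad w=ab-p. \]
Then $1\le w\le2i+1=O(p^{1/4})$. Let $U,V,W\subset\Z_p$ be the progressions symmetric about $0$ with lengths $a,b,w$ and steps $1,a,1$. The multiset of sums $U+V$ consists of one copy of $\Z_p$ and one of $W$.

Choose primes $r>q>p$ such that $n=pqr$ is prime to $\varphi(n)$. In $\Z_p\oplus\Z_q\oplus\Z_r$, put $x=(1,1,0)$, $y=(1,0,1)$ and
\[ A_\pm=\{0\}\cup(x+U)\cup(\pm y+V)\cup(x\pm y+W). \]
These sets have size $1+a+b+w=2\sqrt p+O(p^{1/4})$. If $\chi$ is nontrivial on $\Z_p$, then
\[ \chi(A_\pm)=\bigl(1+\chi(x)\chi(U)\bigr)\bigl(1+\chi(\pm y)\chi(V)\bigr). \]
Since $\chi(V)$ is real, the two absolute values agree. Modulo $\Z_p$, the two sets differ by the multiplier which negates $\Z_r$. So they are cospectral.

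Suppose (3) holds. By P\'alfy's theorem \cite{Pa}, when $\gcd(n,\varphi(n))=1$, isomorphic translation-invariant relational structures on $\Z_n$ are isomorphic by a multiplier. So $u\Delta(A_+)=\Delta(A_-)$ for some unit $u$. Consider the differences of $A_\pm$ whose last two coordinates are both nonzero. Up to sign, they lie in two cosets of $\Z_p$, where they form $x\pm y+W$ and $x\mp y+U+V$. Comparing sizes, $u$ takes $x+y+W$ to $x-y+W$ or its negative. Summing first coordinates gives $2uw\equiv0\pmod p$, a contradiction.
\end{proof}

\section{Future directions}

For the pairs $(n,k)$ excluded by Theorem~\ref{main}, we have given counterexamples but have not listed all of them. It would be interesting to have such a list in weights $4$ and $5$. Also, Theorem~\ref{large} places the least weight of a pair satisfying (4) but not (3), over all $n$ with least prime factor $p$, between $2\sqrt p$ and $2\sqrt p+O(p^{1/4})$. We do not know the true size of the error term.

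\end{document}
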